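\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title[Plane partitions and matrix products of growing size]
{Random plane partitions and product matrix processes of growing size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin, Gorin, and Strahov proved that slices of a $q$-distributed skew plane partition with a fixed support converge, as $q\to1$, to squared singular values of products of truncated unitary matrices. We determine how fast the support may grow. For every $q$ the slices are obtained exactly from the matrices by rounding singular values after each multiplication, and this gives an almost sure coupling with an error of optimal order. We then find the Hellinger distance between the two processes up to a logarithmic factor, for an arbitrary back wall and any number of slices. For a support of linear size $L$, the threshold for convergence in total variation is $1-q\approx L^{-3/2}$ for a few generic slices, $L^{-2}$ for two adjacent slices, and $L^{-3}$ for a macroscopic block of slices.
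\end{abstract}
\maketitle

\section{Introduction}

Random matrix ensembles of finite size arise as limits of lattice models when the mesh of the lattice tends to zero while the number of particles stays fixed. The standard example is the GUE--corners process, found in tiling models by Johansson, Nordenstam \cite{JN} and Okounkov, Reshetikhin \cite{OR-birth}. Borodin, Gorin, and Strahov \cite[Theorem 2.9]{BGS} gave an example involving \emph{products} of matrices. They considered skew plane partitions with a fixed support and weight $q^{\mathrm{Volume}}$, and showed that, as $q=e^{-\eps}\to1$, the slices along one segment of the back wall converge to the squared singular values of products of truncated Haar unitary matrices.

This connection has been developed in several directions. Ahn \cite{Ahn} and Ahn, Strahov \cite{AS} obtained product processes in the other symmetry classes as limits of Macdonald processes; the treatment in \cite{Ahn} also dispenses with the restriction on the first factor imposed in \cite{BGS}. Betea and Occelli \cite{BO} proved a similar limit theorem for Muttalib--Borodin processes, and Berezin and Strahov \cite{BS} linked the product process to last passage percolation. In these works the passage from the lattice to the continuum is made at fixed size. Large systems have been analyzed on each side separately, see, e.g., \cite{Ahn,BO,KKS} and Byun, Jung, Simm \cite{BJS}.

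In the present paper we compare the two models directly, with bounds that are uniform in all the parameters. Theorem \ref{ThmCoupling} shows that no limit is needed to relate them: if the singular values are rounded to powers of $q$ after each multiplication, the product matrix process turns exactly into the slices of the plane partition. For a support of linear size $L$ this gives a coupling with error $O(\eps L)$, and this order is optimal.

Our main result is Theorem \ref{ThmMain}. It answers the finer question of when the two processes are close in total variation, so that \emph{every} statistic of one, including those at the scale of individual gaps, can be read from the other. The answer depends on which slices are observed. When the slices have length of order $L$, the threshold is, up to logarithms,
\begin{itemize}
\item $\eps\approx L^{-3/2}$ for boundedly many non-adjacent slices at a distance of order $L$ from the diagonal through the outer corner of the support;
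\item $\eps\approx L^{-2}$ for boundedly many slices, if two of them are adjacent or one is at a bounded distance from that diagonal;
\item $\eps\approx L^{-3}$ for a block of order $L$ consecutive slices.
\end{itemize}
We are not aware of earlier bounds of this kind for these processes. Our upper and lower bounds on the Hellinger distance differ by a logarithmic factor. Some such factor is needed (Remark \ref{RemLog}), but we do not find its optimal power.

Let us explain the exponent $3/2$. Restricted to the lattice, $d$ steps of the matrix process are the same as $d$ steps of the plane partition preceded by a noise, which consists of at most $d$ steps of a nonintersecting Bernoulli walk. The noise moves each particle by about $\eps\sqrt d$. By total positivity, its effect on the final slice is no larger than that of moving \emph{all} particles by this amount in one direction. For $d$ of order $L$, such a rigid translation cannot be detected if it is much smaller than $1/L$.

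Section \ref{SecResults} contains the definitions and statements, and Theorem \ref{ThmCoupling} is proved in Section \ref{SecCoupling}. Section \ref{SecOne} treats a single slice, and Section \ref{SecShift} estimates the effect of translations. The two parts of Theorem \ref{ThmMain} are proved in Sections \ref{SecUpper} and \ref{SecLower}. The Appendix contains two general lemmas.

\section{Notation and statement of results}\label{SecResults}

Throughout, $q=e^{-\eps}$ with $\eps>0$, and $C,c$ denote positive absolute constants that may change from line to line. Configurations $y=(y_1,\ldots,y_n)$ are listed in decreasing order, $|y|=\sum y_j$, and $\one=(1,\ldots,1)$.

\subsection{The product matrix process}
Fix $n\ge1$ and positive integers $a_1,a_2,\ldots$. Let $T_1,T_2,\ldots$ be independent, with $T_i$ the $(n+a_i-1)\times n$ corner of a Haar unitary matrix of size $n+a_i$. Set
\[
W_i=(T_i^*T_i)^{1/2},\qquad P_0=I,\qquad P_i=W_iP_{i-1}W_i .
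\]
The eigenvalues of $P_i$ are the squared singular values of $W_i\cdots W_1$. We write them as $e^{-Y_j(i)}$, where $Y_1(i)\ge\dots\ge Y_n(i)\ge0$.

Let $b=(b_1,\ldots,b_n)=(0,1,\ldots,n-1)$ and $h(y)=\prod_{i<j}(e^{-y_j}-e^{-y_i})$. For a function $g\ge0$ put
\begin{equation}\label{Kernel}
K_g(y,y')=\frac{h(y')}{h(y)}\,\frac{\det[g(y_i'-y_j)]_{i,j=1}^n}{\prod_{j}\hat g(b_j)},
\qquad \hat g(v)=\int g(u)e^{-vu}\,du .
\end{equation}
We use the same notation for functions on a coset of $\eps\Z$, with the integral replaced by a sum. By the Cauchy--Binet formula, $K_g(y,\cdot)$ has total mass one and $K_gK_{g'}=K_{g*g'}$.

Kieburg, Kuijlaars, and Stivigny \cite[Theorem 2.1]{KKS} proved the following. Let $X$ be a matrix with $n$ columns and distinct nonzero squared singular values $e^{-y_j}$, and let $T$ be a truncation with $n+\nu$ rows of a Haar unitary matrix of size $m>n+\nu$. Then the squared singular values $e^{-y'_j}$ of $TX$ have law $K_g(y,y')\,dy'$, where $g(u)=e^{-(\nu+1)u}(1-e^{-u})^{m-n-\nu-1}1_{u>0}$.

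This $g$ is proportional to $e_{\nu+1}*\dots*e_{m-n}$, where $e_a(u)=e^{-au}1_{u>0}$. Thus $Y$ is a Markov chain with kernels $K_{e_{a_i}}$, and multiplication by $T$ acts on singular values in the same way as $m-n-\nu$ steps of $Y$ with parameters $\nu+1,\ldots,m-n$. By continuity in $X$, the last statement also holds when singular values coincide. Hence every product matrix process of \cite[Section 2.1]{BGS} is, in logarithmic coordinates, of the form $(Y(M_1),\ldots,Y(M_p))$ with $M_1<\dots<M_p$.

\subsection{The Schur process and skew plane partitions}
Let $\lambda(0)=\emptyset,\lambda(1),\ldots$ be the Schur process \cite{OR} in which $(\lambda(1),\ldots,\lambda(M))$ has probability
\begin{equation}\label{Schur}
\prod_{i\le M,\,j\le n}(1-q^{a_i+b_j})\cdot s_{\lambda(M)}(1,q,\ldots,q^{n-1})\prod_{i=1}^M s_{\lambda(i)/\lambda(i-1)}(q^{a_i}).
\end{equation}

Let $\pi$ be a Young diagram in the $A\times B$ rectangle $B^A$, with $\pi_1<B$. Let $\Pi$ be a random skew plane partition with support $B^A/\pi$ and weight proportional to $q^{\sum\Pi_{i,j}}$. Its slices are the Young diagrams $\lambda^{(\alpha)}=(\Pi_{i,i+\alpha-A-1})_i$. As in \cite{BGS}, we take slices that start on the last vertical segment of the boundary of $\pi$:
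\[
A+\pi_1+1-\#\{i\le A:\pi_i=\pi_1\}\le\alpha_1<\dots<\alpha_p\le A+\pi_1 .
\]
By \cite[Proposition 2.8]{BGS}, they have the joint law of $(\lambda(M_1),\ldots,\lambda(M_p))$ for
\begin{equation}\label{Dictionary}
n=B-\pi_1,\qquad a_i=\pi_1-\pi_{A+1-i}+A+1-i,\qquad M_k=\alpha_k-\pi_1-1 .
\end{equation}

We state the results for arbitrary $n$, $a_i$, $M_k$, and let $L$ be any number with
\[
L\ge\max(n,\,M_p,\,a_1,\ldots,a_{M_p}).
\]
For plane partitions one can take $L=A+B$. The main theorem of \cite{BGS} says that $\eps\lambda(M_k)\to Y(M_k)$ jointly in distribution when $\eps\to0$ and all other parameters are fixed.

\subsection{An exact coupling}
For a positive definite matrix $G$, let $[G]_q$ be the matrix with the same eigenvectors whose eigenvalues are those of $G$ rounded up to integer powers of $q$.

\begin{thm}\label{ThmCoupling}
Put $G_0=\diag(q^{n-1},\ldots,q,1)$ and $G_i=[W_iG_{i-1}W_i]_q$, and write the eigenvalues of $G_i$ in increasing order as $q^{\lambda_j(i)+n-j}$. Then $\lambda(1),\lambda(2),\ldots$ is the Schur process \eqref{Schur}. Almost surely,
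\begin{equation}\label{Window}
(1-j)\,\eps\le Y_j(i)-\eps\lambda_j(i)\le(i+n-j)\,\eps\qquad\text{for all }i,j.
\end{equation}
Conversely, for $1\le M\le M_p$, every coupling of $Y(M)$ and $\lambda(M)$ satisfies
\begin{equation}\label{WindowLower}
\E\max_j|Y_j(M)-\eps\lambda_j(M)|\ge c\,(n+M)\min(\eps,1/L).
\end{equation}
\end{thm}

In particular, if $n+M_p$ is comparable to $L$, the expected maximal error can be made to tend to zero if and only if $\eps L\to0$.

\subsection{The Hellinger distance}
Put $s_k=M_k-n$. For plane partitions $s_k=\alpha_k-B-1$ is the signed distance from the $k$th slice to the diagonal through the box $(A,B)$. The vector $Y=(Y(M_1),\ldots,Y(M_p))$ has a density on $\R^{np}$ exactly when $s_1\ge0$. This is implied by the hypothesis $m_1\ge2n+\nu_1$ of \cite{BGS}.

To compare a lattice law with a density, we move each particle to the center of the window \eqref{Window} and spread it over one lattice spacing:
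\[
\widehat Y_j(M_k)=\eps\Bigl(\lambda_j(M_k)-j+\frac{n+M_k+1}2+U_{k,j}\Bigr).
\]
Here the $U_{k,j}$ are uniform on $[-\frac12,\frac12]$, independent of each other and of $\lambda$. We write $H(\varphi,\psi)=\|\sqrt\varphi-\sqrt\psi\|_2$ for the Hellinger distance, and apply $H$ also to random vectors, meaning their laws. For probability measures $H^2/2\le d_{\mathrm{TV}}\le H$. Set $\ell=\log(2+1/\eps)$ and
\begin{equation}\label{Xi}
\Xi=\eps L^2\,\#\{k:s_{k+1}=s_k+1\}+\eps^2L^4\sum_{k=1}^p\frac1{1+s_k}.
\end{equation}

\begin{thm}\label{ThmMain}
Assume that $s_1\ge0$.

\textup{(a)} For all values of the parameters,
\[
H^2(\widehat Y,Y)\le C\ell^4\,\Xi+C\ell\,\eps L^2\,1_{s_1\le1}.
\]
If $p=1$ and $s_1\ge2$, then $H^2(\widehat Y,Y)\le C\,\Xi$.

\textup{(b)} For every $\delta>0$ there are $c_\delta>0$ and $L_\delta$ such that, if $n\ge\delta L$ and $L\ge L_\delta$, then
\[
H^2(\widehat Y,Y)\ge c_\delta\min(1,\Xi).
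\]
\end{thm}

Note that $\eps L^2\le\sqrt{2\Xi}$ when $s_1\le1$. Hence, along any sequence of parameters, $d_{\mathrm{TV}}(\widehat Y,Y)\to0$ if $\ell^4\Xi\to0$, and under the assumptions of (b) only if $\Xi\to0$. This gives the three thresholds listed in the Introduction.

\begin{remark}\label{RemLog}
The factor $\ell^4$ in (a) cannot be replaced by a constant. Take $n=1$ and $(s_1,s_2)=(2,4)$. The density $f$ of $Y$ vanishes linearly where the two coordinates coincide, so $\int|\nabla\sqrt f|^2=\infty$. On a square where $f$ is smooth and positive, the squared distance from $\sqrt f$ to step functions of mesh $\eps$ is asymptotic to $\frac{\eps^2}{12}\int|\nabla\sqrt f|^2$. Therefore $H^2(\widehat Y,Y)/\eps^2\to\infty$ as $\eps\to0$.
\end{remark}

\section{Proof of Theorem \ref{ThmCoupling}}\label{SecCoupling}

Suppose that $G_{i-1}$ has eigenvalues $e^{-y_j}$, where $y_j=\eps(\lambda_j+n-j)$ for a Young diagram $\lambda$. By \eqref{Kernel}, the eigenvalues $e^{-y'_j}$ of $W_iG_{i-1}W_i$ satisfy $y_j<y_j'<y_{j-1}$, with $y_0=\infty$, and on this box $y'$ has density proportional to $\det[e^{-(a_i+b_k)y'_j}]_{k,j}$. The box is the union of the cubes
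\[
\eps(\lambda'_j+n-j)\le y'_j<\eps(\lambda'_j+n-j+1),\qquad 1\le j\le n,
\]
over all $\lambda'$ with $\lambda_j\le\lambda'_j\le\lambda_{j-1}$. Integrating the determinant over a cube gives its value at the lowest vertex, with each row multiplied by a constant. (The same computation shows that the volume of a Gelfand--Tsetlin polytope is given by Weyl's dimension formula.) So the probability of $\lambda'$ is proportional to $q^{a_i|\lambda'|}s_{\lambda'}(1,q,\ldots,q^{n-1})$. This is the transition probability of \eqref{Schur}.

We have $G\le[G]_q\le q^{-1}G$ in the order of Hermitian matrices, and the map $G\mapsto W_iGW_i$ preserves this order. By induction, $q^{n-1}P_i\le G_i\le q^{-i}P_i$. The min-max principle now gives \eqref{Window}.

The Laplace transforms computed from \eqref{Kernel} and \eqref{Schur} show that $|Y(M)|$ is a sum of independent exponential variables with rates $u=a_i+b_j$, $i\le M$, $j\le n$, and that $|\lambda(M)|$ is a sum of independent geometric variables with parameters $q^u$. Hence
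\[
\E|Y(M)|-\eps\,\E|\lambda(M)|=\sum_u\Bigl(\frac1u-\frac\eps{e^{\eps u}-1}\Bigr)\ge c\,nM\min(\eps,1/L).
\]
Only the first $\min(n,M)$ coordinates of $Y(M)$ and $\lambda(M)$ can be nonzero, so \eqref{WindowLower} follows.\qed

\begin{remark}
Instead of spreading $\lambda$, one can round $Y$ to the lattice. This can only decrease the distance, so Theorem \ref{ThmMain}(a) remains true. The exponent $3/2$ does not improve. Indeed, consider a plane partition with $M\ge n\ge\delta L$ and $\eps L\le1$. Then
\[
\E|\widehat Y(M)|-\E|Y(M)|=\sum_u\Bigl(\frac\eps2\coth\frac{\eps u}2-\frac1u\Bigr)\ge c_\delta\,\eps^2L^3 .
\]
Both variances are at most $1+\sum u^{-2}\le C\log L$, because the $a_i$ in \eqref{Dictionary} are distinct, and rounding changes the sums by at most $\eps n\le1$. So the laws become singular if $\eps^2L^3/\sqrt{\log L}\to\infty$.
\end{remark}

\section{Estimates for a single slice}\label{SecOne}

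From now on $s_1\ge0$. We set $a_i=1$ for $i>M_p$, and for $0\le s\le3L$ we write
\[
Y^s=Y(n+s),\qquad x=\eps L^2,\qquad \eta_s=\frac{x}{\sqrt{s+1}}.
\]
Let $F_s$ be the law of the lattice point $y_j=\eps(\lambda_j(n+s)+n-j+\frac{s+1}2)$, and let $F$ be the joint law of these points for $s=s_1,\ldots,s_p$. A \emph{cell} is a cube of side $\eps$ centered at a lattice point. For a lattice law $Q$ we denote by $\overline Q$ the density obtained by spreading each atom uniformly over its cell. Thus $\widehat Y$ has density $\overline F$. We denote the density of $Y$ by $f$.

Let $\Phi$ be the map that reflects every cell in its center, and let $\mathsf A$ be the operator of averaging over cells. On each cell, a log-concave function $\varphi$ satisfies
\begin{equation}\label{Center}
\varphi(\text{center})\ge\sqrt{\varphi\cdot(\varphi\circ\Phi)} .
\end{equation}
Also, on each cell,
\begin{equation}\label{Poincare}
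H(\varphi,\varphi\circ\Phi)\le2\|\sqrt\varphi-\mathsf A\sqrt\varphi\|_2\le\eps\|\nabla\sqrt\varphi\|_2 ,
\end{equation}
where the second bound is the Poincar\'e inequality for a cube and requires $\sqrt\varphi$ to be Lipschitz on the cell. We will often use Pr\'ekopa's theorem \cite{Pre} that marginals of log-concave functions are log-concave.

\subsection{Formulas for the two laws}
In this section $s$ is fixed, $M=n+s$, $a=(a_1,\ldots,a_M)$, and $\rho=(\frac{s-1}2,\frac{s-3}2,\ldots,-\frac{s-1}2)\in\R^s$. Let $\triangle(z)=\prod_{i<j}(z_i-z_j)$, and let
\[
\I_a(z)=\int e^{-\Tr(\diag(z)\,U\diag(a)\,U^*)}\,dU
\]
be the Harish-Chandra--Itzykson--Zuber integral over the unitary group. The function $\log\I_a$ is convex, and its partial derivatives lie in $[-L,0]$. The product $\triangle(z)\I_a(z)$ is a constant multiple of $\det[e^{-a_iz_j}]/\triangle(a)$. It is also, up to a constant, the integral of the exponential of a linear function over the Gelfand--Tsetlin polytope of $z$, so it is log-concave for ordered $z$. The same holds for $\I_b$, and $h$ is proportional to $\triangle\,\I_b$. The determinantal formula gives
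\begin{equation}\label{Principal}
\I_\mu(\eps\rho)=\prod_{i<j}\sh(\mu_i-\mu_j),\qquad \sh(u):=\frac{\sinh(\eps u/2)}{\eps u/2}.
\end{equation}
Define
\[
f_t(y)=\mathrm{const}\cdot\triangle(y)^2\prod_{j\le n,\,i\le s}(y_j-t\rho_i)\cdot\I_a(y,t\rho)\,\I_b(y),
\]
where the constant does not depend on $t$ and makes $f_0$ a probability density on the chamber $y_1>\dots>y_n>0$. The diagram $\lambda(M)$ has weight proportional to $s_\lambda(q^a)s_\lambda(q^b)$. Writing both Schur polynomials as ratios of determinants, we get
\begin{equation}\label{Fs}
F_s(y)=\frac{\eps^nf_\eps(y)}{Z_\eps},\qquad
Z_\eps=\frac{\prod_{i<j}\sh(a_i-a_j)\prod_{i<j}\sh(b_i-b_j)}{\prod_{i,j}\sh(a_i+b_j)},
\end{equation}
at all lattice points of the chamber. To find $Z_\eps$, evaluate at $\lambda=\emptyset$, where $F_s=\prod(1-q^{a_i+b_j})$ and both $y$ and $(y,\eps\rho)$ are arithmetic progressions. By \eqref{Principal} this gives the formula up to a factor independent of $\eps$. The factor is $1$, because the Riemann sums $\eps^n\sum f_\eps$ tend to $1$.

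Letting $\eps\to0$ in \eqref{Fs} and using \eqref{Window}, we see that $Y^s$ has density $f_0$. We also note that
\begin{equation}\label{logZ}
\log Z_\eps=\eps^2z_2+O(\eps^4L^6),\qquad |z_2|\le CL^4 ,
\end{equation}
with $z_2$ independent of $\eps$.

\subsection{Small particles and small gaps}
Let $\Omega$ be the part of the chamber where $y_n>\eps s$. On $\Omega$ we have $\prod_i(y_j-\eps\rho_i)=y_j^s\prod_i(1-\eps^2\rho_i^2/y_j^2)^{1/2}$, and $f_\eps1_\Omega$ is log-concave. In the next two lemmas, $y$ either has density $f_0$, and then $y_*=0$, or has density proportional to $f_\eps1_\Omega$, and then $y_*=\eps s$. Put $r_j=s+n-j+1$.

\begin{lem}\label{LemEdge}
We have $\PP(y_j\le t)\le(CtL^2/r_j^2)^{r_j}$. Consequently $\E y_j^{-m}\le C(L/r_j)^{2m}$ for $m\in\{1,2,3,4\}$ with $m<r_j$.
\end{lem}
\begin{proof}
The ratio of the density of $y$ to the Laguerre density $\triangle^2\prod y_j^se^{-2Ly_j}$ is increasing in each coordinate, and the latter density is log-supermodular on the chamber. By the FKG inequality \cite{KR} it suffices to treat the Laguerre ensemble. There, by interlacing, $2Ly_j$ is at least the smallest eigenvalue of $X^*X$, where $X$ is a standard complex Gaussian $M\times j$ matrix. Write $r=r_j=M-j+1$. The bound $|L_k^{(r-1)}(t)|\le\binom{k+r-1}ke^{t/2}$ for Laguerre polynomials \cite[22.14.13]{AbSt} shows that the one-point function of these eigenvalues is at most $\binom Mr t^{r-1}/(r-1)!$. Its integral over $[0,t]$ is at most $(e^2Mt/r^2)^r$.
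\end{proof}

Write the density of $y$ as $\triangle^2e^V$ and put $V_j=\partial_jV$, so that $|V_j|\le2s/y_j+2L$. Let
\[
D_j=\sum_{i\ne j}\frac1{y_j-y_i},\qquad \Gamma_j=\Bigl(D_j^2+\sum_{i\ne j}\frac1{(y_j-y_i)^2}\Bigr)^{1/2}.
\]

\begin{lem}\label{LemStein}
For $u>0$ put $z_j=y_j-y_*+u$, $\omega_j=1-u/z_j$, and $\Theta=\sum_j1/z_j$. Then
\[
\E\sum_j\omega_j\Gamma_j^2\le C\,\E\Bigl[u\Theta^3+\sum_j\omega_jV_j^2\Bigr].
\]
\end{lem}
\begin{proof}
The product of $\omega_jD_j$ and the density vanishes when $y_j=y_*$ or $y_j=y_i$. Integration by parts therefore gives
\[
\E\sum_j\bigl[(\partial_j\omega_j)D_j+\omega_j(\partial_jD_j+D_j^2)+\omega_jD_j^2+\omega_jD_jV_j\bigr]=0 .
\]
The first two sums are sums of divided differences:
\[
\sum_j(\partial_j\omega_j)D_j=-u\sum_{i\ne j}\frac1{z_i^2z_j},\qquad
\sum_j\omega_j(\partial_jD_j+D_j^2)=-2u\sum_{i<j<k}\frac1{z_iz_jz_k}.
\]
Both are at most $u\Theta^3$ in absolute value. Since $|D_jV_j|\le(D_j^2+V_j^2)/2$, we obtain the stated bound for $\E\sum\omega_jD_j^2$. Finally, $\Gamma_j^2=2D_j^2-(\partial_jD_j+D_j^2)$.
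\end{proof}

We record two consequences for the density $f_0$. First, let $s\ge2$. By Lemma \ref{LemEdge}, $\E\sum V_j^2\le CL^4/s$, and $u\Theta^3\le n(\sum1/y_j)^2$ has an integrable bound. Letting $u\to0$ we find $\|\nabla\sqrt{f_0}\|_2^2\le CL^4/s$. By \eqref{Poincare},
\begin{equation}\label{OneSliceCell}
H^2(f_0,f_0\circ\Phi)\le C\eta_s^2\qquad(s\ge2).
\end{equation}
Second, let $s\ge0$, $\max(s+1,2)\le R\le4L$, and $u=R^2/L^2$. We bound $1/z_j$ by $1/u$ if $r_j<4R$ and by $1/y_j$ otherwise. Lemma \ref{LemEdge} then gives $(\E\Theta^3)^{1/3}\le CL^2/R$. Also $\omega_j/y_j^2\le1/(uy_j)$, so $\E\sum\omega_jV_j^2\le CsL^4/R^2+CL^3\le CL^4/R$. If $r_j\ge R$, then $\E\,\omega_j^{-1}=1+u\,\E y_j^{-1}\le C$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{GammaBound}
\sum_{j:\,r_j\ge R}(\E\Gamma_j)^2\le CL^4/R .
\end{equation}

The next lemma adapts the argument used by Erd\H os, Schlein, and Yau \cite{ESY} to bound the density of states.

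\begin{lem}\label{LemCluster}
For an integer $m\ge1$ and $w>0$,
\[
\PP\bigl(Y^s_j-Y^s_{j+m}\le2mw\text{ for some }j\bigr)\le n^2e^{-m}+Cw^2L^4/(s+1)^2 .
\]
\end{lem}
\begin{proof}
Let $X$ be an $M\times n$ matrix of independent centered complex Gaussians with variances $1/(a_i+b_j)$. The singular value decomposition shows that the eigenvalues $y$ of $X^*X$ have density $f_0$; this is the generalized Wishart ensemble of Borodin and P\'ech\'e \cite{BP}. Let $v$ be a column of $X$, and let $\widetilde X$ be the rest of the matrix. Let $\mu_1\ge\dots\ge\mu_M$ be the eigenvalues of $\widetilde X\widetilde X^*$, and let $v_k$ be the coordinates of $v$ in an eigenbasis. Given $\widetilde X$, any $m$ of the $v_k$ have joint density at most $(2L/\pi)^m$. Hence, outside an event of probability $n^2e^{-m}$,
\[
|v_j|^2+\dots+|v_{j+m-1}|^2\ge m/(20L)\qquad\text{for all columns $v$ and all $j\le n-m$.}
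\]
Suppose that this holds and that $y_j-y_{j+m}\le\delta:=2mw$. Put $E=y_{j+m}$ and $z=E+\mathrm i\delta$. The diagonal entry of $(X^*X-z)^{-1}$ corresponding to $v$ equals
\[
-\Bigl(z+\sum_k\frac{z|v_k|^2}{\mu_k-z}\Bigr)^{-1}.
\]
All terms in the parentheses have nonnegative imaginary part. By interlacing, $\mu_j,\ldots,\mu_{j+m-1}$ lie in $[E,E+\delta]$, and for them $\operatorname{Im}\frac z{\mu_k-z}\ge E/(2\delta)$. Therefore
\[
\frac m{2\delta}\le\operatorname{Im}\Tr(X^*X-z)^{-1}\le\frac{40\,nL\delta}{Em},
\]
so $y_n\le E\le320L^2w^2$. Lemma \ref{LemEdge} bounds the probability of this event.
\end{proof}

\subsection{Comparison of $f_\eps$ and $f_0$}

\begin{prop}\label{PropOne}
Let $S=f_\eps1_\Omega/(Z_\eps f_0)$. If $\eta_s\le c$, then under the density $f_0$
\[
\E(\sqrt S-1)^2\le C\eta_s^2,\qquad \E S\ge1-C\eta_s^2 .
\]
\end{prop}
\begin{proof}
Write $\eta=\eta_s$. Lemma \ref{LemEdge} gives $\PP(\Omega^c)\le C\eta^2/(s+1)$. In the integral $\I_a(y,\eps\rho)$, average over the unitary group of the last $s$ coordinates. By \eqref{Principal},
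\[
\frac{\I_a(y,\eps\rho)}{\I_a(y,0)}=\Bigl\langle\prod_{i<j}\sh(\mu_i-\mu_j)\Bigr\rangle_y .
\]
Here $\mu_1,\ldots,\mu_s\in[0,L]$ are the eigenvalues of the lower $s\times s$ corner of $U\diag(a)U^*$, and $\langle\cdot\rangle_y$ is the average with respect to the normalized integrand of $\I_a(y,0)$.

If $s\le7$, it follows from \eqref{logZ} that on $\Omega$ we have $S\le C$ and $|\log S|\le C\eps^2(L^4+1_{s\ge2}\sum y_j^{-2})$. So $\E|S-1|\le C\eta^2$, which implies both claims.

Let $s\ge8$, and put
\[
\mathcal Q(y)=-\frac12\sum_i\rho_i^2\sum_j\frac1{y_j^2}+\frac1{24}\Bigl\langle\sum_{i<j}(\mu_i-\mu_j)^2\Bigr\rangle_y\le CL^4 .
\]
We claim that $\E\mathcal Q=z_2$. Neither side depends on $\eps$, so we may let $\eps\to0$ with everything else fixed. On the orthant, $f_\eps=f_0+\eps^2\mathcal Qf_0+O(\eps^3)$, with a remainder that decays exponentially in $y$. The symmetric function $f_0$, extended by zero outside the orthant, is of class $C^3$ with exponentially decaying derivatives. By the Euler--Maclaurin formula, applied to one variable at a time, its Riemann sums have error $O(\eps^3)$. Thus $Z_\eps=\eps^n\sum f_\eps=1+\eps^2\E\mathcal Q+o(\eps^2)$, which proves the claim.

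Return to the given $\eps$. Jensen's inequality for $\langle\cdot\rangle_y$ and \eqref{logZ} show that on $\Omega$
\[
\log S\ge\eps^2(\mathcal Q-z_2)-C\eps^4\Bigl(L^6+s^5\sum_jy_j^{-4}\Bigr).
\]
By Lemma \ref{LemEdge}, the last term has expectation at most $C\eta^4$. Since $\E\mathcal Q=z_2$,
\begin{equation}\label{logS}
\E[\log S;\Omega]\ge-\eps^2\,\E[\mathcal Q-z_2;\Omega^c]-C\eta^4\ge-Cx^2\,\PP(\Omega^c)-C\eta^4\ge-C\eta^4 .
\end{equation}
As $S\ge1+\log S$, this gives $\E S\ge1-C\eta^2$.

Next, let $\varphi$ be the probability density proportional to $f_\eps1_\Omega$, and apply Lemma \ref{LemStein} to it with $u=\eps s$. By Lemma \ref{LemEdge} and the inequality $x\le s$, the right-hand side of that lemma is at most $CL^4/s$. On cells where all coordinates exceed $2\eps s$ we have $\omega_j\ge1/2$, and we use \eqref{Poincare}. The other cells have total $\varphi$-mass at most $C\eta^2$, by Lemma \ref{LemEdge}. So $H^2(\varphi,\varphi\circ\Phi)\le C\eta^2$. By \eqref{Fs} and \eqref{Center}, with the sum taken over lattice points,
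\[
\frac1{\E S}\ge\eps^n\sum\varphi\ge\int\sqrt{\varphi\cdot(\varphi\circ\Phi)}\ge1-C\eta^2 .
\]
Together with \eqref{logS} this gives
$\E(\sqrt S-1)^2\le\PP(\Omega^c)+\E[S-1-\log S;\Omega]\le C\eta^2$.
\end{proof}

\section{Translations of the product matrix process}\label{SecShift}

In this section and the next we assume that $\Xi\le c$, since otherwise Theorem \ref{ThmMain}(a) is trivial. As $1+s_k\le L$, we then have $p\eps^2L^3\le\Xi\le c$, and in particular $\log(2L)\le C\ell$.

Let $s_*=s_p+2$. The joint density of $Y^0,\ldots,Y^{s_*}$ is the log-concave function
\[
\mathbf f=\mathrm{const}\cdot\triangle(y^0)\,\I_{(a_1,\ldots,a_n)}(y^0)\,1_{y_n^0>0}\cdot h(y^{s_*})
\prod_{s=1}^{s_*}e^{-a_{n+s}(|y^s|-|y^{s-1}|)}\prod_j1_{y^{s-1}_j<y^s_j<y^{s-1}_{j-1}} .
\]
We call a pair $\sigma=(s,j)$ a \emph{site}. Its lower neighbors are $(s-1,j)$ and $(s+1,j+1)$, and its upper neighbors are $(s+1,j)$ and $(s-1,j-1)$, whenever these exist. Let $J_\sigma$ be the total variation of the signed measure $\partial_\sigma\mathbf f$.

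\begin{lem}\label{LemJ}
We have $\sum_jJ_{s,j}^2\le CL^4/(s+1)$ and $\sum_jJ_{s,j}\le C\ell L^2$.
\end{lem}
\begin{proof}
Write $\Gamma_j^s=\Gamma_j(Y^s)$. The absolutely continuous part of $\partial_{s,j}\mathbf f$ has mass at most $\E\Gamma^s_j+CL$. The singular part consists of the integrals of $\mathbf f$ over those facets of its support that involve $y_j^s$.

Consider a facet on which $y^s_j$ equals a neighbor in slice $s-1$. Integrate out the slices after $s$, and condition on all remaining coordinates except $y^s_j$. The conditional density lives on $I=(y_j^{s-1},y_{j-1}^{s-1})$ and has logarithmic derivative bounded by $\Gamma_j^s+CL$. The supremum of a density on $I$ is at most $1/|I|$ plus the $L^1$ norm of its derivative. So the facet contributes at most $\E\Gamma_j^{s-1}+\E\Gamma_j^s+CL$.

Translation by $t\one$ multiplies the density of $Y^0$ by $e^{-Nt}$, where
\begin{equation}\label{N}
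N=\sum_{j\le n}(a_j+b_j)\le2L^2 .
\end{equation}
Hence $Y_n^0$ is exponential with rate $N$, and the facet $y_n^0=0$ contributes $N$. Integrating the $y_n$-derivative of the same density gives $\E[2D_n+V_n]=-N$. Here $V_n\le0$ and all terms of $D_n$ are negative, so $\E\Gamma_n^0\le2\E|D_n|\le N$.

Every site other than $(0,n)$ is covered by \eqref{GammaBound}, and the first claim follows. For the second, apply the Cauchy--Schwarz inequality and \eqref{GammaBound} on each dyadic block $R\le r_j<2R$.
\end{proof}

Part (ii) of the next lemma distributes a translation over many steps, as in Stam's inequality for Fisher information \cite{Stam}. Let $\mathbf e_\sigma$ denote the coordinate vectors.

\begin{lem}\label{LemShift}
\textup{(i)} Let $2\le s\le s_p$, and let $\tilde f$ be the joint density of all slices except $s\pm1$. Then
\[
\sum_j\sup_{|t|\le\eps}H^2\bigl(\tilde f,\tilde f(\cdot+t\mathbf e_{s,j})\bigr)\le C\ell\eta_s^2 .
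\]
\textup{(ii)} If $d\ge2$, $0\le s\le s_p-d$, and $t\ge\eps$, then
\[
H^2\bigl((Y^s,Y^{s+d}),(Y^s,Y^{s+d}+t\one)\bigr)\le\frac{C\ell\,t^2L^4}{d\,(s+1)} .
\]
\end{lem}
\begin{proof}
In both cases we integrate out some pairwise non-adjacent slices, which we call hidden, and translate the other slices by a vector $2v$. In (i) the hidden slices are $s\pm1$, and $2v=t\mathbf e_{s,j}$. In (ii) let $m=\lfloor d/2\rfloor$ and hide the slices $s+1,s+3,\ldots,s+2m-1$. Let $2v$ be $0$ up to slice $s$, be $it/m$ on slice $s+2i$ for $i\le m$, and be $t$ afterwards.

Let $\tilde f$ be the marginal density of the remaining slices. A hidden site $\sigma$ contributes to it the log-concave factor $\phi_\sigma=\int e^{-\kappa u}1_{u_-<u<u_+}\,du$. Here $\kappa$ is a constant, $u_-$ is the largest lower neighbor, and $u_+$ is the smallest upper neighbor. Translations by $v$ and by $-v$ multiply the other factors of $\tilde f$ by reciprocal constants. Hence
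\[
\tfrac12H^2\bigl(\tilde f,\tilde f(\cdot+2v)\bigr)\le1-\E\prod_\sigma\varrho_\sigma\le\sum_\sigma\E(1-\varrho_\sigma),
\qquad \varrho_\sigma=\frac{\sqrt{\phi_\sigma(Y+v)\phi_\sigma(Y-v)}}{\phi_\sigma(Y)}\le1 .
\]
Suppose that the values of $v$ at the neighbors of $\sigma$ differ by at most $\theta$. Let $\bar J$ be one plus the maximum of $J$ over $\sigma$ and its neighbors. We claim that
\begin{equation}\label{Local}
\E(1-\varrho_\sigma)\le C\bar J^2\theta^2\log(2+1/\theta).
\end{equation}
Adding a constant to $v$ does not change $\varrho_\sigma$, so we may assume that $|v|\le\theta$ at the neighbors.

Suppose first that no two upper neighbors and no two lower neighbors are within $2\theta$ of each other. Then $\pm v$ moves $u_-$ and $u_+$ linearly, and changes $D=u_+-u_-$ by $\pm\delta$ with $|\delta|\le2\theta$. If $D>2\theta$, then
\[
\varrho_\sigma^2=1-\frac{\sinh^2(\kappa\delta/2)}{\sinh^2(\kappa D/2)}\ge1-\frac{4\theta^2}{D^2},
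\]
with the obvious interpretation at $\kappa=0$. Apply Lemma \ref{LemPair} to the differences between $Y_\sigma$ and an upper and a lower neighbor, using these two neighbors as the sites. This gives $\PP(D\le r)\le C\bar J^2r^2$, so $\E\min(1,4\theta^2/D^2)$ obeys the bound \eqref{Local}.

In general, $\phi_\sigma(Y\pm v)$ is at least the integral over $(u_-+\theta,u_+-\theta)$. So $1-\varrho_\sigma$ is at most the conditional probability that $Y_\sigma$ is within $\theta$ of a neighbor. The remaining contribution is thus bounded by a bounded number of probabilities
\[
\PP\bigl(|Y_\sigma-Y_{\sigma_1}|\le\theta,\ |Y_{\sigma_2}-Y_{\sigma_3}|\le2\theta\bigr),
\]
where the $\sigma_i$ are neighbors of $\sigma$ and $\sigma_2\ne\sigma_3$. We may assume that $\sigma_2\ne\sigma_1$. Lemma \ref{LemPair} with the sites $\sigma,\sigma_2$ bounds each probability by $C\bar J^2\theta^2$. This proves \eqref{Local}.

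In (i), $\varrho_\sigma=1$ unless $\sigma$ is a neighbor of $(s,j)$, and we take $\theta=\eps$. In (ii) there are $m$ hidden slices, and we take $\theta=t/m\ge\eps/L$. Summing \eqref{Local} with the help of Lemma \ref{LemJ} gives both statements.
\end{proof}

The transition from slice $s=s_k$ to slice $s+d=s_{k+1}$ has kernel $K_{g_k}$, where $g_k=e_{a_{n+s+1}}*\dots*e_{a_{n+s+d}}$. Let $g_k^\circ$ be the restriction of $g_k$ to $\eps(\Z+d/2)$. Let $F^\circ$ be the law of the lattice Markov chain with initial law $F_{s_1}$ and kernels $K_{g_k^\circ}$.

\begin{prop}\label{PropSample}
We have $H^2(\overline{F^\circ},f)\le C\ell\,(\Xi+x1_{s_1\le1})$. If $p=1$ and $s_1\ge2$, then $H^2(\overline{F^\circ},f)\le C\,\Xi$.
\end{prop}
\begin{proof}
Let $\zeta=\Xi+H^2(f,f\circ\Phi)$. We first show that $H^2(\overline{F^\circ},f)\le C\zeta$.

Put $\varphi=f\cdot S(y^{s_1})$, with $S$ as in Proposition \ref{PropOne}. Then $H^2(\varphi,f)\le C\Xi$ and $\int\varphi\ge1-C\Xi$. Hence $H^2(\varphi,\varphi\circ\Phi)\le C\zeta$. The function $\psi=\sqrt{\varphi\cdot(\varphi\circ\Phi)}$ lies between $\varphi$ and $\varphi\circ\Phi$, so
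\[
H^2(\psi,f)\le C\zeta,\qquad \int\psi=\int\varphi-\tfrac12H^2(\varphi,\varphi\circ\Phi)\ge1-C\zeta .
\]
Up to a constant, $\varphi$ is the product of $1_\Omega\,(\triangle\I_a)(y^{s_1},\eps\rho)$, of $h(y^{s_p})$, and of the determinants in \eqref{Kernel}. These determinants are integrals of exponentials of linear functions over interlacing arrays. So $\varphi$ is log-concave.

At lattice points, \eqref{Fs} gives $\eps^{np}\varphi\le F^\circ\prod_{k,j}\eps\hat g_k^\circ(b_j)/\hat g_k(b_j)$. For a step with $d=1$ each of these ratios is at most $1$. For $d\ge2$, the Poisson summation formula shows that it differs from $1$ by at most
\[
\sum_{m\ne0}\ \prod_{i=n+s+1}^{n+s+d}\Bigl|1+\frac{2\pi\mathrm i\,m}{\eps(a_i+b_j)}\Bigr|^{-1}\le C\eps^2L^2 .
\]
The product of the ratios is therefore at most $\mu:=1+C\Xi$. By \eqref{Center}, $\mu\overline{F^\circ}\ge\psi$. Thus $H^2(\mu\overline{F^\circ},\psi)\le\mu-\int\psi\le C\zeta$, and the triangle inequality gives $H^2(\overline{F^\circ},f)\le C\zeta$.

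The second statement now follows from \eqref{OneSliceCell}. For the first, combine the first inequality of \eqref{Poincare} with the Efron--Stein inequality on each cell:
\[
H^2(f,f\circ\Phi)\le4\sum_{k,j}\sup_{|t|\le\eps}H^2\bigl(f,f(\cdot+t\mathbf e_{s_k,j})\bigr).
\]
Taking marginals does not increase $H$. If $s_k\ge2$ and neither of the slices $s_k\pm1$ is observed, Lemma \ref{LemShift}(i) bounds the sum over $j$ by $C\ell\eta_{s_k}^2$. For the other $k$ we bound $H^2$ by the $L^1$ distance, which is at most $\eps J_{s_k,j}$. By Lemma \ref{LemJ}, the sum over $j$ is then at most $C\ell x$.
\end{proof}

\section{Comparison of the transition kernels. Proof of Theorem \ref{ThmMain}(a)}\label{SecUpper}

For $p=1$ we have $F=F^\circ$, so Proposition \ref{PropSample} gives the result. For $p>1$ it remains to compare $F$ with $F^\circ$. Consider one step, from $s$ to $s+d$. We drop the index $k$, write $K^\circ=K_{g^\circ}$, and let $a$ range over $a_{n+s+1},\ldots,a_{n+s+d}$. By the Jacobi--Trudi formula, the corresponding kernel of $F$ is $K=K_\gamma$, where
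\[
\sum_m\gamma\bigl(\eps(m+d/2)\bigr)z^m=\prod_a(1-q^az)^{-1}.
\]

Let $\chi$ be the convolution of the $d$ functions $e_a1_{(0,\eps)}$, and put $\chi^\circ(\eps m)=\chi(\eps(m+d/2))$ for $m\in\Z$. Splitting each exponential variable into a multiple of $\eps$ and a remainder gives $g^\circ=\chi^\circ*\gamma$. Therefore
\begin{equation}\label{Factor}
K^\circ=K_{\chi^\circ}K .
\end{equation}
The function $\chi^\circ$ is supported on $|m|<d/2$, so $K^\circ=K$ for $d\le2$.

Since the determinants in \eqref{Kernel} are nonnegative for every $n$, the Toeplitz matrix of the sequence $g^\circ$ is totally nonnegative. By the theorem of Aissen, Edrei, Schoenberg, and Whitney \cite{AESW}, the generating function of such a one-sided sequence has only real zeros. Hence the generating function of $\chi^\circ$ has only real zeros, and as its coefficients are nonnegative, it is a monomial times at most $d$ factors $1+\beta_iz$ with $\beta_i>0$. So $K_{\chi^\circ}$ is a translation composed with at most $d$ \emph{Bernoulli steps}. In the $i$th of them $y$ moves to $y+\eps\xi$, $\xi\in\{0,1\}^n$, with probability proportional to $\beta_i^{|\xi|}h(y+\eps\xi)$.

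The weight of a trajectory of geometric steps, or of Bernoulli steps, is log-supermodular apart from the factor $1/h$ at the initial point. The four functions theorem \cite{AD,KR} shows that summation over intermediate points preserves log-supermodularity. So for $y\le y'$ in the coordinatewise order,
\begin{equation}\label{TP}
K(y,z)K(y',z')\le K(y,z\wedge z')K(y',z\vee z'),
\end{equation}
and likewise for $K_{\chi^\circ}$. By Holley's inequality \cite{KR}, both kernels are stochastically increasing in the initial point. They also commute with the translations $\tau_t$ by $t\one$, $t\in\eps\Z$.

\begin{lem}\label{LemMonotone}
Let $t\in\eps\Z$, and let $Q$ be a mixture of the laws $K(y',\cdot)$ over lattice points $y'$ with $\|y'-y\|_\infty\le t$. Then $H(K(y,\cdot),Q)\le3H(Q,\tau_tQ)$.
\end{lem}
\begin{proof}
Put $\mu=\tau_{-t}Q$, $\nu=K(y,\cdot)$, and $\mu'=\tau_tQ$. Then $\mu'$ stochastically dominates $\nu$, and \eqref{TP} gives $\mu(z)\nu(z')\le\mu(z')\nu(z)$ for $z'\le z$. For $r>0$, let $\mathcal U$ be the smallest increasing set containing $\{\nu>r\mu\}$. The last inequality shows that $\nu\ge r\mu$ on $\mathcal U$. Hence
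\[
\sum(\nu-r\mu)_+=\nu(\mathcal U)-r\mu(\mathcal U)\le\mu'(\mathcal U)-r\mu(\mathcal U)\le\sum(\mu'-r\mu)_+ .
\]
Equivalently, $\sum\min(\nu,r\mu)\ge\sum\min(\mu',r\mu)$. We integrate this using the identity $\sqrt{uv}=\frac14\int_0^\infty\min(v,ru)\,r^{-3/2}dr$, as in Blackwell's comparison of experiments \cite{Bla}, and obtain $H(\mu,\nu)\le H(\mu,\mu')$. The triangle inequality completes the proof.
\end{proof}

\begin{lem}\label{LemNoise}
Let $w=\eps\lceil C_1\sqrt{d\ell}\,\rceil$, where $C_1$ is a large absolute constant, and let $m\ge1$. If a lattice point $y$ satisfies $y_j-y_{j+m}\ge mw$ for all $j$, then $y'\sim K_{\chi^\circ}(y,\cdot)$ satisfies $\|y'-y\|_\infty\le(m+1)w$ with probability at least $1-\eps^2$.
\end{lem}
\begin{proof}
The configurations $y^+_j=\max_{i\ge j}(y_i+(i-j)w)$ and $y_j^-=\min_{i\le j}(y_i-(j-i)w)$ have all gaps at least $w$, and
\[
y-mw\one\le y^-\le y\le y^+\le y+mw\one .
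\]
By monotonicity it suffices to show that, starting from a configuration with all gaps at least $w$, no particle moves by more than $w$, except with probability $\eps^2/2$.

After normalization, $\chi$ is a log-concave density with mean $\eps d/2+O(\eps^2Ld)$ and standard deviation at most $\eps\sqrt d$. The mode of a unimodal density is within $\sqrt3$ standard deviations of its mean, and $\eps L\sqrt d\le1$. So $\chi^\circ$ has a mode at distance $O(\eps\sqrt d)$ from $0$. For a sum of independent Bernoulli variables the mean and the mode differ by at most one \cite{Dar}. Hence the mean of the normalized $\chi^\circ$ is $O(\eps\sqrt d)$, which is at most $w/2$ in absolute value.

It remains to bound by $w/4$ the centered displacements $\eps\sum_i\bigl(\xi^{(i)}_j-\frac{\beta_i}{1+\beta_i}\bigr)$, where $\xi^{(i)}$ is the $i$th step. Stop the walk when one of the partial sums first exceeds $w/4$ in absolute value. Before that time all gaps are at least $w/2\ge4\eps$. Since $|\partial_j\log h|\le n+\sum_{i\ne j}|y_i-y_j|^{-1}$, changing $\xi_j$ from $0$ to $1$ multiplies the weight of a step by $\beta_i\exp O(\eps n+\eps\ell/w)$. The conditional probability of $\xi_j=1$ is therefore $\frac{\beta_i}{1+\beta_i}+O(\eps n+\eps\ell/w)$. The accumulated drift is at most $C\eps^2d(n+\ell/w)\le w/8$. By the Azuma--Hoeffding inequality, the walk is stopped with probability at most $2n\exp(-cw^2/(\eps^2d))\le\eps^2/2$.
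\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
Observing more slices can only increase $H$. In each gap between $s_k$ and $s_{k+1}$, we add the slices obtained from $s_k$ by iterating $s\mapsto2s+2$, as long as they do not exceed $s_{k+1}-2$. This creates no adjacent pairs and at most doubles $\Xi$. So we may assume that every step satisfies $d\le s+3$.

Fix a step with $d\ge3$, and put $\zeta_s=\ell\eta_s^2+\ell x1_{s\le1}$. Let $F_s\otimes K^\circ$ be the joint law of $y\sim F_s$ and $y'\sim K^\circ(y,\cdot)$. Proposition \ref{PropSample}, applied to these two slices alone, gives
\begin{equation}\label{TwoSlices}
H^2\bigl(\overline{F_s\otimes K^\circ},(Y^s,Y^{s+d})\bigr)\le C\zeta_s .
\end{equation}
Take $w$ as in Lemma \ref{LemNoise} and an integer $1\le m\le C\ell$ with $n^2e^{-m}\le\eps^2$. Put $t=(m+1)w\le C\eps\ell^{3/2}\sqrt d$. Call $y$ \emph{good} if $y_j-y_{j+m}\ge mw$ for all $j$. The cell of a point that is not good lies in the event of Lemma \ref{LemCluster}. Since $d\le s+3$, that event has probability at most $C\ell\eta_s^2$. By \eqref{TwoSlices}, $F_s(\text{not good})\le C\zeta_s$.

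For good $y$, \eqref{Factor} and Lemma \ref{LemNoise} show that $K^\circ(y,\cdot)$ is within $\eps^2$ in total variation of a mixture $Q$ as in Lemma \ref{LemMonotone}. Hence
\[
H^2\bigl(K(y,\cdot),K^\circ(y,\cdot)\bigr)\le CH^2\bigl(K^\circ(y,\cdot),\tau_tK^\circ(y,\cdot)\bigr)+C\eps^2 .
\]
The $F_s$-average of the squared distance on the right is the squared distance between $F_s\otimes K^\circ$ and its translate by $t\one$ in the second slice. We estimate it by \eqref{TwoSlices} and Lemma \ref{LemShift}(ii), and get
\[
\sum_yF_s(y)H^2\bigl(K(y,\cdot),K^\circ(y,\cdot)\bigr)\le C\zeta_s+\frac{C\ell\,t^2L^4}{d(s+1)}\le C\ell^4\eta_s^2+C\ell x1_{s\le1}.
\]
Summing over the steps by Lemma \ref{LemChain}, we obtain $H^2(F,F^\circ)\le C\ell^4\Xi+C\ell x1_{s_1\le1}$. Proposition \ref{PropSample} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}(b)}\label{SecLower}

In this section $n\ge\delta L$, $L$ is large, and constants may depend on $\delta$. Since taking marginals does not increase $H$, we may treat separately the contributions to $\Xi$ of adjacent pairs, of slices with $s\le1$, and of slices with $s\ge2$.

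\begin{lem}\label{LemMany}
For $0\le s\le L$, with probability at least $c$ the interval $[0,C(s+1)^2/L^2]$ contains at least $\max(2,c(s+1))$ particles of $Y^s$.
\end{lem}
\begin{proof}
Let $s\ge2$. The derivative of $\log f_0$ in the direction $\one$ has mean zero, so $s\,\E\sum_j1/Y^s_j\ge\sum_jb_j\ge cL^2$. By Lemma \ref{LemEdge}, the indices with $r_j\le(1+\kappa)s$ or $r_j\ge s/\kappa$ contribute at most $C\kappa L^2$ to the left-hand side. For a small constant $\kappa$, some $j$ with $(1+\kappa)s<r_j<s/\kappa$ therefore satisfies $\E(1/Y_j^s)\ge cL^2/s^2$. Since $\E(Y_j^s)^{-2}\le CL^4/s^4$, the Paley--Zygmund inequality gives $\PP(Y^s_j\le Cs^2/L^2)\ge c$. There are $r_j-s>\kappa s$ particles in $[0,Y_j^s]$. This proves the claim for $s\ge s_0:=\lceil2/\kappa\rceil$. For $s<s_0$, use $Y^s\le Y^{s_0}$.
\end{proof}

\subsection{Adjacent slices}
Given $\lambda(M)$, subtracting $\one$ maps the values of $\lambda(M+1)$ with $\lambda_j(M+1)>\lambda_j(M)$ for all $j$ injectively into the set of all possible values, and it multiplies their probabilities by at least $q^{-n^2/2}$. So, conditionally on the past, a tie $\lambda_j(M+1)=\lambda_j(M)$ occurs with probability at least $1-q^{n^2/2}$. Given a tie, $\widehat Y_j(M+1)<\widehat Y_j(M)$ with probability $1/8$, whereas this inequality never holds for $Y$. If there are $k$ adjacent pairs, it follows that
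\[
H^2(\widehat Y,Y)\ge\tfrac18(1-q^{kn^2/2})\ge c\min(1,kx).
\]

\subsection{The slices $s=0$ and $s=1$}
We need the bound $H^2\ge c\min(1,x^2)$. The variable $Y_n^0$ is exponential with the rate $N\ge cL^2$ of \eqref{N}. It lies in the left half of its cell with probability $1/(1+e^{-N\eps/2})$, while for $\widehat Y$ this probability is $1/2$. This settles the case $s=0$.

By the translation property that led to \eqref{N}, the gap $Y_n^1-Y_n^0$ is independent of $Y_n^0$. It has a nonincreasing density, because $h(y)e^{-a|y|}$ decreases in $y_n$. By Lemma \ref{LemMany} it is at most $C/L^2$ with probability at least $c$. So each of $Y_n^0$ and the gap is less than $\eps/4$ with probability at least $c\min(1,x)$, and $\PP(Y_n^1<\eps/2)\ge c\min(1,x^2)$. On the other hand, $\widehat Y_n(n+1)\ge\eps/2$ always. This settles the case $s=1$.

\subsection{Slices with $s\ge2$}
Assume that $s_1\ge2$, and put $\Sigma=\sum_k\eta_{s_k}^2$. We need the bound $H^2(\overline F,f)\ge c\min(1,\Sigma)$. We use only two properties of $\overline F$: it is constant on the cells of a grid of mesh $\eps$, and the particles of each slice occupy distinct intervals of the grid, in decreasing order. Both properties persist if the grid is subdivided. If $\eta_{s_1}>1$, we replace $\eps$ by $\eps/m$ for an integer $m$ so that $\frac12\le\eta_{s_1}\le1$. Discarding some of the last slices, we may then assume that $\Sigma\le2$. We may also assume that $H(\overline F,f)$ is smaller than a small constant, so that Lemma \ref{LemMany} holds for $\widehat Y$ as well.

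Let $\tau$ be the translation of all coordinates by $\theta\eps$, where $0<\theta\le\frac12$. We show that $\tau$ changes $\overline F$ much more than it changes $f$.

The kernels \eqref{Kernel} commute with translations, so $H(f,\tau f)=H(f_0,\tau f_0)$, where $f_0$ is the density of $Y^{s_1}$. By the log-convexity of $\I_a$ and $\I_b$, its Fisher information in the direction $\one$ is
\[
-\E\,\partial_\one^2\log f_0\le s_1\E\sum_j(Y_j^{s_1})^{-2}\le CL^4/s_1^2 .
\]
Hence
\begin{equation}\label{ShiftSmooth}
H(f,\tau f)\le C\theta\sqrt\Sigma .
\end{equation}

For $\overline F$ we use local exclusion for fermions, in the spirit of Dyson and Lenard \cite{DL}. Regard $\sqrt F$ as a unit vector in the tensor product of $p$ copies of the exterior power $\Lambda^n\ell^2(\Z)$. Then
\[
\int\sqrt{\overline F\cdot\tau\overline F}=\bigl\langle\sqrt F,(\Lambda^n\mathsf T)^{\otimes p}\sqrt F\bigr\rangle,\qquad \mathsf T=(1-\theta)+\theta\cdot\mathrm{shift}.
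\]
We have $\mathsf T^*\mathsf T=1-\theta(1-\theta)\mathcal L$, where $\mathcal L$ is the graph Laplacian of $\Z$. Let $I_k$ be the set of grid intervals that meet the interval of Lemma \ref{LemMany} for $s=s_k$. Then $|I_k|\le C(s_k+1)^2/x$. Deleting the edges not contained in $I_k$ gives $0\le\mathsf T^*\mathsf T\le1-\theta(1-\theta)\mathcal L_{I_k}$, and exterior powers and tensor products preserve this order.

The Laplacian of the path $I_k$ has eigenvalues $4\sin^2(\pi i/2|I_k|)\ge4i^2/|I_k|^2$, where $0\le i<|I_k|$. The exterior power of $1-\theta(1-\theta)\mathcal L_{I_k}$ preserves the number $N_k$ of particles in $I_k$. For given $N_k$, its norm is the product of the $N_k$ largest eigenvalues on $I_k$. Therefore
\[
\Bigl(\int\sqrt{\overline F\cdot\tau\overline F}\Bigr)^2\le\E_F\exp\Bigl(-c\theta\sum_k\frac{(N_k-1)_+^3}{|I_k|^2}\Bigr)
\le\E_F\exp\Bigl(-c\theta\sum_k\eta_{s_k}^21_{\mathcal E_k}\Bigr),
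\]
where $\mathcal E_k=\{N_k\ge\max(2,c(s_k+1))\}$ has probability at least $c$. Since $\Sigma\le2$, the right-hand side is at most $1-c\theta\Sigma$. So $H(\overline F,\tau\overline F)\ge c\sqrt{\theta\Sigma}$. By \eqref{ShiftSmooth},
\[
2H(\overline F,f)\ge H(\overline F,\tau\overline F)-H(f,\tau f)\ge(c\sqrt\theta-C\theta)\sqrt\Sigma .
\]
Taking for $\theta$ a small constant completes the proof.\qed

\section{Appendix. Two general lemmas}

\begin{lem}\label{LemPair}
Let $\xi_1,\xi_2$ be linear functionals, and let $\sigma_1,\sigma_2$ be sites with $\partial_{\sigma_i}\xi_k=\pm\delta_{ik}$. Then, under $\mathbf f$, the joint density $\phi$ of $(\xi_1,\xi_2)$ is at most $CJ_{\sigma_1}J_{\sigma_2}$.
\end{lem}
\begin{proof}
The density $\phi$ is log-concave, and $\partial_i\phi$ has total variation at most $J_{\sigma_i}$. Let $m=\sup\phi$ and $\mathcal K=\{\phi\ge m/e\}$. By log-concavity, the set $\{\phi\ge me^{-k}\}$ has area at most $k^2|\mathcal K|$ for $k\ge1$, so $1\le Cm|\mathcal K|$. If $w_1,w_2$ are the lengths of the projections of $\mathcal K$ to the axes, then $J_{\sigma_1}\ge w_2m/e$ and $J_{\sigma_2}\ge w_1m/e$. Thus $J_{\sigma_1}J_{\sigma_2}\ge m^2|\mathcal K|/e^2\ge cm$.
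\end{proof}

Bounds of the following type are known, see, e.g., Dzhaparidze, Valkeila \cite{DV} and Jayram \cite{Jay}. We include the short proof.

\begin{lem}\label{LemChain}
Let $P$ and $Q$ be the laws of two Markov chains of length $p$ on a countable set, with the same initial law. Let $H_k$ be the Hellinger distance between their $k$th transition probabilities from the current state. Then $H^2(P,Q)\le10\sum_k\E_PH_k^2$.
\end{lem}
\begin{proof}
Let $R_k\in[0,\infty]$ be the square root of the likelihood ratio $Q/P$ of the first $k$ states. Let $\varkappa$ be the first $k$ with $R_k\ge2$, or $p$ if there is none. Under $P$, the conditional mean of $R_{k+1}$ is $R_k(1-H_k^2/2)$. So the squared distance between the laws of the stopped paths is $2(1-\E_PR_\varkappa)\le2\sum_k\E_PH_k^2$. The continuations of a path stopped before time $p$, whose probabilities are $u$ and $v\ge4u$, contribute at most $u+v\le5(\sqrt v-\sqrt u)^2$ to $H^2(P,Q)$.
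\end{proof}

\end{document}
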